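\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\suc}{succ}
\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\newcommand\lex{<_{\mathrm{lex}}}
\newcommand\gch{\textsf{\textup{GCH}}}
\newcommand\zfc{\textsf{\textup{ZFC}}}
\newcommand\ads{\textsf{\textup{ADS}}}
\newcommand\conc[1]{{}^\smallfrown\langle#1\rangle}

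\title{Free sets at the successor of a singular cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E02; Secondary 03E04, 03E05}

\begin{document}
\begin{abstract}
We show that under $\gch$, and under a much weaker covering hypothesis,
there is a set mapping on $\aleph_{\omega+1}$ whose values have pairwise intersections of size less than $\aleph_\omega$
and which has no free set of size $\aleph_{\omega+1}$. This answers a question of Erd\H{o}s and Hajnal.
We also show that if $\aleph_\omega$ is a strong limit,
then $\aleph_{\omega+1}\nrightarrow(\aleph_{\omega+1},\omega+2)^2$, whatever the value of $2^{\aleph_\omega}$.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{set mapping} on a cardinal $\kappa$ is a function $F:\kappa\rightarrow\mathcal P(\kappa)$ such that $\beta\notin F(\beta)$ for all $\beta<\kappa$.
A set $X\s\kappa$ is \emph{free} iff $F(\beta)\cap X=\emptyset$ for all $\beta\in X$.
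By Hajnal's theorem \cite{Haj61}, a set mapping on $\lambda^+$ whose values have size less than $\lambda$ has a free set of size $\lambda^+$.
The mapping $\beta\mapsto\beta$ shows that values of size $\lambda$ cannot be allowed in general.
For a regular $\lambda$ with $2^\lambda=\lambda^+$, Hajnal \cite{Haj60} showed that they cannot be allowed even if any two of them meet in a set of size less than $\lambda$.
The singular case appears in the 1971 problem list of Erd\H{o}s and Hajnal, and to the best of our knowledge it has remained open (see \cite{Kom25} and \cite[Problem~1173]{Bloom}):

\begin{problem}[{\cite[Problem~35]{EH71}}]\label{p35} Assume $\gch$.
Let $F:\aleph_{\omega+1}\rightarrow[\aleph_{\omega+1}]^{\le\aleph_\omega}$ be a set mapping such that $|F(\beta)\cap F(\beta')|<\aleph_\omega$ whenever $\beta\neq\beta'$.
Must there be a free set of size $\aleph_{\omega+1}$?
\end{problem}

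In the regular case, one defines $F(\beta)$ by recursion, each time choosing a point of a given target set outside of fewer than $\lambda$ earlier values.
This breaks down for a singular $\lambda$, since $\cf(\lambda)$ many sets that each meet the target in a small set may together cover it.

\medskip

In their construction of a small Dowker space, Rinot, Shalev and Todorcevic \cite{RST},
building on \cite[\S2]{Tod89}, obtain almost disjointness without any such recursion.
They attach to each ordinal $\beta$ a branch $d_\beta$ through a tree,
and put $\alpha$ in the ladder at $\beta$ only if $\alpha$ passes a test that is read at the level where $d_\alpha$ and $d_\beta$ split.
Few ordinals pass the test at each level, and this makes the ladders almost disjoint.
The branches come from a \emph{strongly unbounded} coloring, and this makes the ladders guess.
Here we run this argument on a pcf scale.
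Our first result gives a negative answer to Problem~\ref{p35}.

\begin{mainthm}\label{thma} Let $\lambda$ be a singular cardinal that is a strong limit or has countable cofinality.
Suppose that $\cf([\lambda]^{\le\mu},{\s})\le\lambda^+$ for every uncountable cardinal $\mu<\lambda$.

Then there is a set mapping $F:\lambda^+\rightarrow[\lambda^+]^{\le\lambda}$ such that:
\begin{enumerate}
\item For all $\beta<\beta'<\lambda^+$, $|F(\beta)\cap F(\beta')|<\lambda$;
\item For every $X\in[\lambda^+]^{\lambda^+}$, for all but $\lambda$ many $\beta\in X$, $|F(\beta)\cap X|=\lambda$.
\end{enumerate}
\end{mainthm}

Under $\gch$, this applies to every singular cardinal.
The covering hypothesis also holds whenever $0^\sharp$ does not exist,
so that a positive answer at $\aleph_{\omega+1}$ would require large cardinals even if $\gch$ is dropped.

\medskip

The set mappings of \cite{Haj60} have a well-known consequence for the partition calculus.
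Recall that $\kappa\rightarrow(\kappa,\gamma)^2$ asserts that every graph on $\kappa$ has an independent set of size $\kappa$ or a clique of order-type $\gamma$.
Erd\H{o}s and Rado proved that $\lambda^+\rightarrow(\lambda^+,\theta+1)^2$,
where $\theta$ is the least cardinal satisfying $\lambda^\theta>\lambda$ (see \cite{ER56,EHMR}).
Hajnal's example shows that $\theta+1$ is optimal when $\lambda$ is regular and $2^\lambda=\lambda^+$.
His hypothesis was relaxed to $\mathfrak b=\aleph_1$ for $\lambda=\aleph_0$ by Todorcevic \cite{Tod89},
and to the stick principle by Chen, Garti and Weinert \cite{CGW}.
Raghavan and Todorcevic \cite{RT18} derived $\lambda^+\nrightarrow(\lambda^+,\theta+2)^2$, for any infinite $\lambda$, from a $\lambda^+$-Souslin tree.
At $\aleph_1$, some hypothesis is needed, since $\omega_1\rightarrow(\omega_1,\gamma)^2$ may hold for all countable $\gamma$ \cite{Tod83}.

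Our second result shows that at many singular cardinals, neither a guessing principle nor an instance of $\gch$ is needed.

\begin{mainthm}\label{thmb} Let $\lambda$ be a singular strong limit cardinal that is not a limit of weakly inaccessible cardinals.
Then $\lambda^+\nrightarrow(\lambda^+,\cf(\lambda)+2)^2$.
\end{mainthm}

The proof distinguishes two cases.
We recall a singular version of Hajnal's negative partition relation, under $2^\lambda=\lambda^+$, being attributed to unpublished work of Todorcevic.
We have not seen its statement or proof, and we claim no priority for that case of Theorem~\ref{thmb}.
The main point is the case $2^\lambda>\lambda^+$, where the failure of covering takes over the role of guessing.
Together with the Erd\H{o}s--Rado theorem, we get:

\begin{maincor}\label{corc} If $\aleph_\omega$ is a strong limit,
then $\aleph_{\omega+1}\rightarrow(\aleph_{\omega+1},\gamma)^2$ holds if and only if $\gamma\le\omega+1$.
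\end{maincor}

We do not know whether the covering hypothesis of Theorem~\ref{thma},
or either of the two restrictions on the singular cardinal in Theorem~\ref{thmb}, can be removed.

Besides the method of \cite{RST}, the proofs use several older ideas.
Letting the set attached to a point converge to that point goes back to the Kunen line \cite{JKR}.
Comparing a well-ordering with a lexicographic ordering is due to Sierpi\'nski.
Applying a strong coloring at one coordinate of a scale is a technique of Shelah and Todorcevic (see \cite[\S5]{Eis10}),
and Lemma~\ref{discretelemma} below is a variant of Shelah's construction of free families from the failure of the singular cardinals hypothesis \cite[Chapter~II]{Sh:g}.

\subsection{Organization of this paper}
In Section~\ref{Sec2}, we adapt strong unboundedness to scales,
and give one criterion for almost disjointness and one for the absence of long cliques.

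Section~\ref{Sec3} contains the proof of Theorem~\ref{thma}, and lists some situations in which its hypothesis holds.

Section~\ref{Sec4} contains the proof of Theorem~\ref{thmb}.
It also gives further sufficient conditions for the conclusion of Corollary~\ref{corc}, such as weak square.

In the Appendix, we check that for a strong limit $\lambda$, the intersections in Theorem~\ref{thma} cannot be uniformly bounded below $\lambda$.

\section{Scales and strong unboundedness}\label{Sec2}
From now on, $\lambda$ is a singular cardinal that is a strong limit or has countable cofinality,
and $\theta:=\cf(\lambda)$. In either case, $\mu^{<\theta}<\lambda$ for every $\mu<\lambda$.

For ordinal-valued functions $f,g$ on $\theta$, we write $f<^*g$ iff $f(i)<g(i)$ for a tail of $i<\theta$.
If $f\neq g$, then $\Delta(f,g)$ is the least $i$ with $f(i)\neq g(i)$,
and $f\lex g$ means that $f(i)<g(i)$ for that $i$.

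\begin{fact}[Shelah, {\cite[Chapter~II, Theorem~1.5]{Sh:g}}]\label{scale}
There are a strictly increasing sequence $\langle\lambda_i\mid i<\theta\rangle$ of regular cardinals converging to $\lambda$,
and a sequence $\langle f_\beta\mid\beta<\lambda^+\rangle$ that is increasing and cofinal in $(\prod_{i<\theta}\lambda_i,{<^*})$.
\end{fact}

Fix such a scale. Write $T_i:=\prod_{j<i}\lambda_j$ and $T:=\bigcup_{i<\theta}T_i$.
The restriction of a scale to a cofinal set of coordinates is again a scale.
So, as $\mu^{<\theta}<\lambda$ for every $\mu<\lambda$, we may assume that
$$\theta<\lambda_0\quad\text{and}\quad|T_i|<\lambda_i\text{ for all }i<\theta.$$
It follows that $|T_{i+1}|=\lambda_i$ and $|T|=\lambda$.

For each $\beta<\lambda^+$, fix an injection $e_\beta:\beta\rightarrow\lambda$, and let
$$D_i(\beta):=\{\alpha<\beta\mid e_\beta(\alpha)<\lambda_i\}.$$
Thus $\langle D_i(\beta)\mid i<\theta\rangle$ is a $\s$-increasing sequence with union $\beta$, and $|D_i(\beta)|\le\lambda_i$.

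\subsection{Strongly unbounded sequences}
The last item of the next definition is the analog of \cite[Definition~2.1]{RST} in which the range of the coloring depends on the level.

\begin{defn}\label{defmain} Let $\vec d=\langle d_\beta\mid\beta<\lambda^+\rangle$ be an injective sequence of elements of $\prod_{i<\theta}\lambda_i$,
and let $X\s\lambda^+$.
\begin{itemize}
\item For $t\in T$, let $X[t]:=\{\beta\in X\mid t\s d_\beta\}$;
\item The \emph{skeleton} of $X$ is $\sk(X):=\{\min(X[t])\mid t\in T,\ X[t]\neq\emptyset\}$;
\item For $t\in T_i$, let $\suc_X(t):=\{\xi<\lambda_i\mid |X[t\conc\xi]|=\lambda^+\}$;
\item $X$ is \emph{discrete} iff for some $k<\theta$, the map $\beta\mapsto d_\beta\restriction k$ is injective on $X$;
\item $\vec d$ is \emph{strongly unbounded} iff for every $Y\in[\lambda^+]^{\lambda^+}$,
for all but $\lambda$ many $\beta\in Y$, for a tail of $i<\theta$,
$$\sup(\suc_Y(d_\beta\restriction i))=\lambda_i.$$
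\end{itemize}
\end{defn}

\begin{remark} As $|T|=\lambda$, every skeleton is bounded in $\lambda^+$.
\end{remark}

The following is a standard feature of scales.

\begin{lemma}\label{sulemma} Let $\vec d=\langle d_\beta\mid\beta<\lambda^+\rangle$ be an injective sequence of elements of $\prod_{i<\theta}\lambda_i$
such that $d_\beta(i)\ge f_\beta(i)$ for all $\beta<\lambda^+$ and $i<\theta$.
Then $\vec d$ is strongly unbounded. In particular, so is the scale itself.
\end{lemma}
\begin{proof} Let $Y\in[\lambda^+]^{\lambda^+}$. For every $i<\theta$, put
$$h(i):=\sup\{\sup(\suc_Y(t))\mid t\in T_i,\ \sup(\suc_Y(t))<\lambda_i\}.$$
Since $|T_i|<\lambda_i=\cf(\lambda_i)$, we have $h\in\prod_{i<\theta}\lambda_i$.
Hence $h<^*d_\beta$ for all sufficiently large $\beta<\lambda^+$.
In addition, the set $N:=\bigcup\{Y[t]\mid t\in T,\ |Y[t]|\le\lambda\}$ has size at most $\lambda$.

Now, let $\beta\in Y\setminus N$ be such that $h<^*d_\beta$, and consider any $i<\theta$ with $h(i)<d_\beta(i)$.
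As $\beta\notin N$, the ordinal $d_\beta(i)$ belongs to $\suc_Y(d_\beta\restriction i)$.
So the supremum of this set exceeds $h(i)$, and by the definition of $h$, it must be $\lambda_i$.
\end{proof}

\subsection{Two criteria}
In this subsection, $\vec d$ is any injective $\lambda^+$-sequence of elements of $\prod_{i<\theta}\lambda_i$,
and $F$ is a set mapping on $\lambda^+$ with $F(\beta)\s\beta$ for all $\beta$. We write
$$F_i(\beta):=\{\alpha\in F(\beta)\mid\Delta(d_\alpha,d_\beta)=i\}.$$
The \emph{graph of $F$} is the graph on $\lambda^+$ in which $\alpha<\beta$ are adjacent iff $\alpha\in F(\beta)$.
Its independent sets are exactly the free sets of $F$.

\begin{lemma}\label{adlemma} Suppose that $|F_i(\beta)|\le\lambda_i$ for all $\beta<\lambda^+$ and $i<\theta$.
Then $|F(\beta)\cap F(\beta')|<\lambda$ for all $\beta<\beta'<\lambda^+$.
\end{lemma}
\begin{proof} Let $j:=\Delta(d_\beta,d_{\beta'})$.
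No function agrees with both $d_\beta$ and $d_{\beta'}$ at $j$, and hence
$$F(\beta)\cap F(\beta')\s\bigcup\nolimits_{i\le j}(F_i(\beta)\cup F_i(\beta')).$$
The set on the right has size at most $\lambda_j$.
\end{proof}

\begin{lemma}\label{cliquelemma} Suppose that for every $\beta<\lambda^+$:
\begin{enumerate}
\item $d_\beta\lex d_\alpha$ for all $\alpha\in F(\beta)$, and
\item for all $i<\theta$ and $\xi\in\lambda_i\setminus\{d_\beta(i)\}$, the set $F(\beta)[(d_\beta\restriction i)\conc\xi]$ is discrete.
\end{enumerate}

Then the graph of $F$ has no clique of order-type $\theta+2$.
\end{lemma}
\begin{proof} Suppose that $\langle\alpha_\tau\mid\tau<\theta+2\rangle$ is the increasing enumeration of a clique.
By Clause~(1), the sequence $\langle d_{\alpha_\tau}\mid\tau<\theta\rangle$ is $\lex$-decreasing.

\begin{claim} For every $k<\theta$, the sequence $\langle d_{\alpha_\tau}\restriction k\mid\tau<\theta\rangle$ is eventually constant.
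\end{claim}
\begin{proof} We argue by induction on $k$. The case $k=0$ is trivial, and limit stages follow from the regularity of $\theta$.
For the successor stage, note that on a tail of $\theta$ on which $d_{\alpha_\tau}\restriction k$ is constant,
the map $\tau\mapsto d_{\alpha_\tau}(k)$ is nonincreasing. So this map is eventually constant.
\end{proof}

Let $h\in\prod_{i<\theta}\lambda_i$ be the union of these eventual values.
As $\vec d$ is injective, we may pick $\beta\in\{\alpha_\theta,\alpha_{\theta+1}\}$ with $d_\beta\neq h$.
Set $i:=\Delta(d_\beta,h)$ and $Z:=F(\beta)[h\restriction(i+1)]$.
By Clause~(2), there is $k<\theta$ such that $\alpha\mapsto d_\alpha\restriction k$ is injective on $Z$.
However, for a tail of $\tau<\theta$, we have both $\alpha_\tau\in Z$ and $d_{\alpha_\tau}\restriction k=h\restriction k$.
This is impossible.
\end{proof}

\section{Theorem~A}\label{Sec3}
We first turn the covering hypothesis into a short list of sequences that covers all levels at once.

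\begin{lemma}\label{coverlemma} Suppose that $\cf([\lambda]^{\le\mu},{\s})\le\lambda^+$ for every uncountable $\mu<\lambda$.
Then there is a matrix $\langle P^\nu_i\mid\nu<\lambda^+,i<\theta\rangle$ such that:
\begin{enumerate}
\item For all $\nu<\lambda^+$ and $i<\theta$, $P^\nu_i\in[\lambda^+]^{\le\lambda_i}$;
\item For every $\langle Q_i\mid i<\theta\rangle\in\prod_{i<\theta}[\lambda^+]^{\le\lambda_i}$,
there is $\nu<\lambda^+$ such that $Q_i\s P^\nu_i$ for all $i<\theta$.
\end{enumerate}
\end{lemma}
\begin{proof} Every subset of $\lambda^+$ of size less than $\lambda$ is bounded,
so the hypothesis implies that $\cf([\lambda^+]^{\le\lambda_i},{\s})\le\lambda^+$ for every $i<\theta$.
For each $i<\theta$, fix a cofinal $\mathcal P_i\s[\lambda^+]^{\le\lambda_i}$ of size $\lambda^+$, and let $\mathcal P:=\bigcup_{i<\theta}\mathcal P_i$.
As $|\mathcal P|=\lambda^+$, we may also fix a family $\{\mathcal C_\nu\mid\nu<\lambda^+\}$ cofinal in $[\mathcal P]^{\le\lambda_0}$. Put
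$$P^\nu_i:=\bigcup(\mathcal C_\nu\cap\mathcal P_i).$$
This is a union of at most $\lambda_0$ sets of size at most $\lambda_i$, so Clause~(1) holds.

Given $\langle Q_i\mid i<\theta\rangle$ as in Clause~(2), choose $P_i\in\mathcal P_i$ covering $Q_i$, for each $i<\theta$.
Since $\theta<\lambda_0$, some $\mathcal C_\nu$ contains $\{P_i\mid i<\theta\}$, and this $\nu$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma}] Let $\vec d$ be strongly unbounded,
and let $\langle P^\nu_i\mid\nu<\lambda^+,i<\theta\rangle$ be given by Lemma~\ref{coverlemma}.
For all $\beta<\lambda^+$ and $i<\theta$, let
$$E_i(\beta):=\bigcup\{P^\nu_i\mid\nu\in D_i(\beta)\},$$
and define
$$F(\beta):=\{\alpha<\beta\mid\alpha\in E_{\Delta(d_\alpha,d_\beta)}(\beta)\}.$$
Then $F_i(\beta)\s E_i(\beta)$ and $|E_i(\beta)|\le\lambda_i$. So Clause~(1) of the theorem follows from Lemma~\ref{adlemma}.

To verify Clause~(2), let $X\in[\lambda^+]^{\lambda^+}$. For each $i<\theta$, the set
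$$Q_i:=\{\min(X[s])\mid s\in T_{i+1},\ X[s]\neq\emptyset\}$$
has size at most $\lambda_i$. Fix $\nu<\lambda^+$ such that $Q_i\s P_i^\nu$ for all $i<\theta$.
As $\vec d$ is strongly unbounded, all but $\lambda$ many $\beta\in X$ satisfy the following:
\begin{itemize}
\item $\nu<\beta$ and $\sk(X)\s\beta$;
\item for a tail of $i<\theta$, $\suc_X(d_\beta\restriction i)$ is cofinal in $\lambda_i$.
\end{itemize}

Consider such a $\beta$. Let $i<\theta$ be so large that $\nu\in D_i(\beta)$ and $\suc_X(t)$ is cofinal in $\lambda_i$, where $t:=d_\beta\restriction i$.
For every $\xi\in\suc_X(t)\setminus\{d_\beta(i)\}$, the ordinal $\alpha_\xi:=\min(X[t\conc\xi])$ lies below $\beta$, and satisfies
$$\Delta(d_{\alpha_\xi},d_\beta)=i\quad\text{and}\quad\alpha_\xi\in Q_i\s P^\nu_i\s E_i(\beta).$$
Thus $\alpha_\xi\in F(\beta)\cap X$. The map $\xi\mapsto\alpha_\xi$ is injective, so $|F(\beta)\cap X|\ge\lambda_i$.
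As this is true for a tail of $i<\theta$, we conclude that $|F(\beta)\cap X|=\lambda$.
\end{proof}

\begin{cor}\label{whena} Each of the following implies that there is a set mapping $F:\lambda^+\rightarrow[\lambda^+]^{\le\lambda}$
whose values have pairwise intersections of size less than $\lambda$ and which has no free set of size $\lambda^+$:
\begin{enumerate}
\item $2^\lambda=\lambda^+$;
\item $0^\sharp$ does not exist;
\item $\lambda=\aleph_\omega$ and $\cf([\aleph_\omega]^{\aleph_0},{\s})=\aleph_{\omega+1}$.
\end{enumerate}

In particular, Problem~\ref{p35} has a negative answer.
\end{cor}
\begin{proof} Given an uncountable $\mu<\lambda$, we check that $\cf([\lambda]^{\le\mu},{\s})\le\lambda^+$.

(1) In this case, $\lambda$ has only $\lambda^+$ many subsets.

(2) By Jensen's covering theorem \cite{DJ75}, every element of $[\lambda]^{\le\mu}$ is contained in a constructible subset of $\lambda$ that has size at most $\mu$ in $V$.
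There are at most $\lambda^+$ many constructible subsets of $\lambda$.

(3) An induction on $m<\omega$ shows that $\cf([\aleph_m]^{\le\mu},{\s})\le\aleph_m$.
So there is $\mathcal R\s[\aleph_\omega]^{\le\mu}$ of size $\aleph_\omega$ such that every bounded element of $[\aleph_\omega]^{\le\mu}$ is contained in a member of $\mathcal R$.
Every element of $[\aleph_\omega]^{\le\mu}$ is then covered by countably many members of $\mathcal R$.
Take a cofinal $\mathcal C\s[\mathcal R]^{\aleph_0}$ of size $\aleph_{\omega+1}$.
Then $\{\bigcup c\mid c\in\mathcal C\}$ is cofinal in $[\aleph_\omega]^{\le\mu}$.
\end{proof}

\section{Theorem~B}\label{Sec4}
In view of Lemma~\ref{cliquelemma}, we need $F(\beta)$ to be discrete inside each cone that branches off $d_\beta$.
We shall achieve this in two different ways.

\subsection{The case $2^\lambda=\lambda^+$}
Here we can afford to take at most one point from each such cone.

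\begin{theorem}\label{gchcase} Suppose that $2^\lambda=\lambda^+$. Then $\lambda^+\nrightarrow(\lambda^+,\theta+2)^2$.
Moreover, this is witnessed by the graph of a set mapping whose values have pairwise intersections of size less than $\lambda$.
\end{theorem}
\begin{proof} Let $\vec d$ be strongly unbounded, and let $\langle x_\nu\mid\nu<\lambda^+\rangle$ enumerate $[\lambda^+]^{\le\lambda}$.
Given $\beta<\lambda^+$ and $i<\theta$, let $I(\beta,i)$ be the set of all $\nu\in D_i(\beta)$ for which
$$\{d_\alpha(i)\mid\alpha\in(x_\nu\cap\beta)[d_\beta\restriction i]\}$$
is cofinal in $\lambda_i$. As $\lambda_i$ is regular and $|I(\beta,i)|\le\lambda_i$,
a recursion of length at most $\lambda_i$ produces ordinals $\alpha^{\beta,i}_\nu\in(x_\nu\cap\beta)[d_\beta\restriction i]$, for $\nu\in I(\beta,i)$,
whose branches take at $i$ pairwise distinct values, all greater than $d_\beta(i)$. Put
$$F(\beta):=\{\alpha^{\beta,i}_\nu\mid i<\theta,\ \nu\in I(\beta,i)\}.$$

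Note that $F_i(\beta)=\{\alpha_\nu^{\beta,i}\mid\nu\in I(\beta,i)\}$. So Lemma~\ref{adlemma} applies.
Lemma~\ref{cliquelemma} applies as well: its first clause holds by construction,
and each of the sets in its second clause has at most one element.

It remains to see that no $X\in[\lambda^+]^{\lambda^+}$ is free. Find $\nu<\lambda^+$ with $x_\nu=\sk(X)$.
By strong unboundedness, there are $\beta\in X$ above $\max\{\nu,\sup(x_\nu)\}$ and $i<\theta$
such that $\nu\in D_i(\beta)$ and $\suc_X(d_\beta\restriction i)$ is cofinal in $\lambda_i$.
For every $\xi$ in the latter set, $x_\nu$ contains $\min(X[(d_\beta\restriction i)\conc\xi])$.
Therefore $\nu\in I(\beta,i)$, and $\alpha_\nu^{\beta,i}\in F(\beta)\cap X$.
\end{proof}

\subsection{When covering fails}
Recall that $\cov(\lambda,\lambda,\theta^+,2)$ is the least size of a family $\mathcal F\s[\lambda]^{<\lambda}$
such that every element of $[\lambda]^{\le\theta}$ is contained in a member of $\mathcal F$.
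Shelah's principle $\ads_\lambda$ asserts that there is a sequence $\langle A_\alpha\mid\alpha<\lambda^+\rangle$ of cofinal subsets of $\lambda$ such that,
for every $\delta<\lambda^+$, there is $h:\delta\rightarrow\lambda$ for which the sets $\langle A_\alpha\setminus h(\alpha)\mid\alpha<\delta\rangle$ are pairwise disjoint.

\begin{defn} A sequence $\vec d$ as in Definition~\ref{defmain} is \emph{initially discrete} iff every $\delta<\lambda^+$ is the union of $\theta$ many discrete sets.
\end{defn}

\begin{lemma}\label{discretelemma} Suppose that $\cov(\lambda,\lambda,\theta^+,2)>\lambda^+$ or that $\ads_\lambda$ holds.
Then there is a sequence that is both strongly unbounded and initially discrete.
\end{lemma}
\begin{proof} Every $a\in[\lambda]^{\le\theta}$ is contained in the image of some $g\in\prod_{i<\theta}\lambda_i$.
Indeed, enumerate $a$ in length at most $\theta$, and place its elements one after another at sufficiently large coordinates.

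\begin{claim} There is a sequence $\langle g_\alpha\mid\alpha<\lambda^+\rangle$ of elements of $\prod_{i<\theta}\lambda_i$
such that every $\delta<\lambda^+$ is the union of $\theta$ many sets $Z$ with the following property:
for some $k<\theta$, the map $\alpha\mapsto g_\alpha(k)$ is injective on $Z$.
\end{claim}
\begin{proof} $\br$ Suppose that $\cov(\lambda,\lambda,\theta^+,2)>\lambda^+$. We choose the functions by recursion.
At stage $\alpha<\lambda^+$, for all $\delta\in(\alpha,\lambda^+)$ and $m<\theta$, let
$$R(\alpha,\delta,m):=\bigcup\{\im(g_{\bar\alpha})\mid\bar\alpha\in D_m(\delta)\cap\alpha\}.$$
There are at most $\lambda^+$ many such sets, and each is a subset of $\lambda$ of size less than $\lambda$.
So some element of $[\lambda]^{\le\theta}$ is contained in none of them,
and we may pick $g_\alpha\in\prod_{i<\theta}\lambda_i$ whose image is contained in none of them.

Now, given $\delta<\lambda^+$, consider the sets
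$$Z_{m,k}:=\{\alpha\in D_m(\delta)\mid g_\alpha(k)\notin R(\alpha,\delta,m)\}\qquad(m,k<\theta).$$
By the choice of the functions, their union is $\delta$.
If $\bar\alpha<\alpha$ are both in $Z_{m,k}$, then $R(\alpha,\delta,m)$ contains $g_{\bar\alpha}(k)$ and omits $g_\alpha(k)$. So these two values differ.

$\br$ Suppose that $\langle A_\alpha\mid\alpha<\lambda^+\rangle$ witnesses $\ads_\lambda$.
By shrinking, we may assume that each $A_\alpha$ has order-type $\theta$. Pick $g_\alpha\in\prod_{i<\theta}\lambda_i$ with $A_\alpha\s\im(g_\alpha)$.
Given $\delta<\lambda^+$, let $h:\delta\rightarrow\lambda$ be as in the definition of $\ads_\lambda$.
Then the sets $Z_k:=\{\alpha<\delta\mid g_\alpha(k)\in A_\alpha\setminus h(\alpha)\}$, for $k<\theta$, are as required.
\end{proof}

Let $\pi$ be G\"odel's pairing function. It maps $\lambda_i\times\lambda_i$ injectively into $\lambda_i$, and satisfies $\pi(\xi,\zeta)\ge\xi$. Define
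$$d_\alpha(i):=\pi(f_\alpha(i),g_\alpha(i)).$$
Since $d_\alpha$ determines $f_\alpha$, the sequence $\vec d$ is injective, and by Lemma~\ref{sulemma}, it is strongly unbounded.
Since $d_\alpha\restriction(k+1)$ determines $g_\alpha(k)$, the sets provided by the claim are discrete.
\end{proof}

If $\vec d$ is initially discrete, then for each $\beta$ there are at most $\lambda$ many discrete sets that we would like to use,
but only one can be used in any given cone. We let a strong coloring make this choice.
Recall that $\kappa\nrightarrow[\kappa]^2_\kappa$ asserts that there is a coloring $c:[\kappa]^2\rightarrow\kappa$
that takes all values on $[A]^2$ for every $A\in[\kappa]^\kappa$.

\begin{theorem}\label{maintheorem} Suppose:
\begin{enumerate}
\item there is a sequence that is strongly unbounded and initially discrete, and
\item $\lambda_i\nrightarrow[\lambda_i]^2_{\lambda_i}$ for a tail of $i<\theta$.
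\end{enumerate}

Then $\lambda^+\nrightarrow(\lambda^+,\theta+2)^2$.
\end{theorem}
\begin{proof} Let $\vec d$ be as in Clause~(1). For each $\delta<\lambda^+$, fix discrete sets $\langle Z_{\delta,j}\mid j<\theta\rangle$ whose union is $\delta$.
Using Clause~(2), fix $i^*<\theta$ and colorings $c_i:[\lambda_i]^2\rightarrow\lambda_i\times\theta$, for $i<\theta$, such that whenever $i\ge i^*$,
$c_i$ takes all values on $[A]^2$ for every cofinal $A\s\lambda_i$.

Given $\alpha<\beta<\lambda^+$, let $i:=\Delta(d_\alpha,d_\beta)$ and $(\epsilon,j):=c_i(\{d_\alpha(i),d_\beta(i)\})$.
We put $\alpha$ in $F(\beta)$ iff the following two hold:
\begin{itemize}
\item[(a)] $d_\beta(i)<d_\alpha(i)$;
\item[(b)] there is $\delta<\beta$ such that $e_\beta(\delta)=\epsilon$ and $\alpha\in Z_{\delta,j}$.
\end{itemize}

\begin{claim} The graph of $F$ has no clique of order-type $\theta+2$.
\end{claim}
\begin{proof} We verify the hypotheses of Lemma~\ref{cliquelemma}. The first one is Clause~(a).
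For the second, let $\beta<\lambda^+$, $i<\theta$ and $\xi\in\lambda_i\setminus\{d_\beta(i)\}$.
Set $(\epsilon,j):=c_i(\{\xi,d_\beta(i)\})$.
This is the pair that is tested in Clause~(b) for every $\alpha<\beta$ whose branch extends $s:=(d_\beta\restriction i)\conc\xi$.
As $e_\beta$ is injective, there is at most one $\delta<\beta$ with $e_\beta(\delta)=\epsilon$.
So $F(\beta)[s]$ is either empty or a subset of the single discrete set $Z_{\delta,j}$.
\end{proof}

\begin{claim} No $X\in[\lambda^+]^{\lambda^+}$ is free.
\end{claim}
\begin{proof} Fix $\delta<\lambda^+$ such that $\sk(X)\s\delta$.
By the pigeonhole principle, there is $\epsilon<\lambda$ for which the following set has size $\lambda^+$:
$$Y:=\{\beta\in X\mid\delta<\beta\ \&\ e_\beta(\delta)=\epsilon\}.$$
Applying strong unboundedness to $Y$, find $i\in[i^*,\theta)$ with $\epsilon<\lambda_i$, and $t\in T_i$, such that $A:=\suc_Y(t)$ is cofinal in $\lambda_i$.

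For each $\xi\in A$, the set $X[t\conc\xi]$ is nonempty, because it covers $Y[t\conc\xi]$.
Its least element $\alpha_\xi$ belongs to $\sk(X)$, and hence to $\delta$.
As $\theta<\lambda_i=\cf(\lambda_i)$, there is $j<\theta$ such that
$$A':=\{\xi\in A\mid\alpha_\xi\in Z_{\delta,j}\}$$
is cofinal in $\lambda_i$. By the choice of $c_i$, we may find $\zeta<\xi$ in $A'$ with $c_i(\{\zeta,\xi\})=(\epsilon,j)$.

Set $\alpha:=\alpha_\xi$, and pick any $\beta\in Y[t\conc\zeta]$. Then $\alpha<\delta<\beta$ and $\Delta(d_\alpha,d_\beta)=i$.
Clause~(a) holds, since $d_\beta(i)=\zeta<\xi=d_\alpha(i)$.
Clause~(b) holds, since $e_\beta(\delta)=\epsilon$ and $\alpha\in Z_{\delta,j}$.
So $\beta\in X$ and $\alpha\in F(\beta)\cap X$.
\end{proof}

By the two claims, the graph of $F$ witnesses $\lambda^+\nrightarrow(\lambda^+,\theta+2)^2$.
\end{proof}

The required colorings are supplied by the next two results.

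\begin{fact}\label{colorings} Let $\mu$ be an infinite cardinal. Then $\mu^+\nrightarrow[\mu^+]^2_{\mu^+}$ in each of the following cases:
\begin{enumerate}
\item $\mu$ is regular \textup{(Todorcevic \cite{Tod87})};
\item $\mu$ is singular, and $\kappa\nrightarrow[\kappa]^2_\kappa$ for all sufficiently large regular $\kappa<\mu$ \textup{(Shelah \cite{Sh:g}; see \cite[\S5]{Eis10})}.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thmb}] By Theorem~\ref{gchcase}, we may assume that $2^\lambda>\lambda^+$.
We shall verify the two hypotheses of Theorem~\ref{maintheorem}.

As $\lambda$ is a strong limit, $2^\lambda=\lambda^\theta$, and $|R|^\theta<\lambda$ for every $R\in[\lambda]^{<\lambda}$. Consequently,
$$\lambda^+<\lambda^\theta\le\cov(\lambda,\lambda,\theta^+,2)\cdot\lambda.$$
So $\cov(\lambda,\lambda,\theta^+,2)>\lambda^+$, and Lemma~\ref{discretelemma} gives the first hypothesis.

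Next, fix an infinite cardinal $\chi<\lambda$ such that no cardinal in $(\chi,\lambda)$ is weakly inaccessible.
Every regular $\kappa\in(\chi^+,\lambda)$ has the form $\mu^+$, where $\mu$ is either regular or a singular cardinal above $\chi^+$.
Thus, by Fact~\ref{colorings} and induction, every such $\kappa$ satisfies $\kappa\nrightarrow[\kappa]^2_\kappa$.
This gives the second hypothesis.
\end{proof}

Corollary~\ref{corc} follows, as $\aleph_{\omega+1}\rightarrow(\aleph_{\omega+1},\omega+1)^2$ by the Erd\H{o}s--Rado theorem.

\subsection{Variations}
For $\lambda=\aleph_\omega$, the second hypothesis of Theorem~\ref{maintheorem} is automatic, by Fact~\ref{colorings}(1).
So the strong limit assumption has several substitutes.

\begin{cor}\label{alephomega} Each of the following implies $\aleph_{\omega+1}\nrightarrow(\aleph_{\omega+1},\omega+2)^2$:
\begin{enumerate}
\item $2^{\aleph_\omega}=\aleph_{\omega+1}$;
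\item $\cf([\aleph_\omega]^{\aleph_0},{\s})>\aleph_{\omega+1}$;
\item $\square^*_{\aleph_\omega}$.
\end{enumerate}
\end{cor}
\begin{proof} (1) This is Theorem~\ref{gchcase}.

(2) We have $\cf([R]^{\aleph_0},{\s})<\aleph_\omega$ for every infinite $R\in[\aleph_\omega]^{<\aleph_\omega}$.
So the assumption implies $\cov(\aleph_\omega,\aleph_\omega,\aleph_1,2)>\aleph_{\omega+1}$. Now, apply Lemma~\ref{discretelemma} and Theorem~\ref{maintheorem}.

(3) By \cite[\S4]{CFM}, $\square^*_{\aleph_\omega}$ implies $\ads_{\aleph_\omega}$. Again, apply Lemma~\ref{discretelemma} and Theorem~\ref{maintheorem}.
\end{proof}

Comparing Corollaries \ref{whena}(3) and \ref{alephomega}(2), we see that $\zfc$ proves that at least one of our two examples exists at $\aleph_{\omega+1}$.
The partition relation is left undecided only when $\aleph_\omega$ is not a strong limit,
$\cf([\aleph_\omega]^{\aleph_0},{\s})=\aleph_{\omega+1}<2^{\aleph_\omega}$, and $\ads_{\aleph_\omega}$ fails.

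\renewcommand{\thesection}{A}
\section{Appendix: Uniformly bounded intersections}
The bound on $|F(\beta)\cap F(\beta')|$ given by Lemma~\ref{adlemma} depends on the pair $\beta,\beta'$.
The following counting argument, which we do not claim to be new, shows that for a strong limit $\lambda$ this is unavoidable.

\begin{theorem} Suppose that $\lambda$ is a strong limit, $\mu<\lambda$, and $F:\lambda^+\rightarrow[\lambda^+]^{\le\lambda}$ is a set mapping
such that $|F(\beta)\cap F(\beta')|\le\mu$ for all $\beta<\beta'<\lambda^+$. Then $F$ has a free set of size $\lambda^+$.
\end{theorem}
\begin{proof} We may assume that $\mu\ge\theta$. For each $\delta<\lambda^+$, let
$$B_\delta:=\{\beta<\lambda^+\mid|F(\beta)\cap\delta|>\mu\}.$$
If $\beta\in B_\delta$, then $|F(\beta)\cap D_i(\delta)|>\mu$ for some $i<\theta$,
and $\beta$ is the only ordinal whose value under $F$ covers $F(\beta)\cap D_i(\delta)$.
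Hence $|B_\delta|\le\sum_{i<\theta}2^{\lambda_i}=\lambda$.

Construct an increasing sequence $\langle\beta_\tau\mid\tau<\lambda^+\rangle$ as follows.
At stage $\tau$, let $\delta_\tau:=\sup\{\beta_\sigma+1\mid\sigma<\tau\}$,
and choose $\beta_\tau\in\lambda^+\setminus\delta_\tau$ outside of $B_{\delta_\tau}\cup\bigcup_{\sigma<\tau}F(\beta_\sigma)$.
Put $X:=\{\beta_\tau\mid\tau<\lambda^+\}$. For every $\tau<\lambda^+$, the set $F(\beta_\tau)\cap X$ is contained in $F(\beta_\tau)\cap\delta_\tau$, so it has size at most $\mu$.
By Hajnal's theorem, $X$ has a free subset of size $\lambda^+$.
\end{proof}

\end{document}
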